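\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathfrak s}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bS}{\bar\Sigma}

\begin{document}
\title{Closed orbits, gradient flow lines, and the Floer homology of 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formula conjectured by Hutchings and Lee, and proved in averaged form by Mark, expresses the Seiberg--Witten invariant of a 3--manifold $X$ as a signed count of configurations of closed orbits and connecting lines of a circle-valued Morse function. We lift this formula to Floer homology. If the gradient flow has no trapping region, in particular if the function is harmonic, then in every spin$^c$ structure the configurations freely generate a chain complex that computes a twisted Heegaard Floer group of $X$. Their number, counted without signs, is therefore at least the rank of that group. An example shows that this fails for general gradient flows.
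\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a closed oriented 3--manifold and $\phi\colon X\to S^1$ a generic Morse function without extrema. Hutchings and Lee \cite{HL1,HL2} studied the product $\tau(M^*)\zeta(F)$, where $\tau(M^*)$ is the determinant of the Novikov differential of $\phi$ and $\zeta(F)$ is the zeta function of the return map $F$ of a level set $\Sigma$. They conjectured that it computes the Seiberg--Witten invariant. Mark's main theorem \cite[Theorem 2.4]{Mark}, combined with Donaldson's trace formula, proves this in the averaged form
\begin{equation}\label{eq:mark}
\sum_{\s}SW(\s)\,t^{\langle c_1(\s),[\Sigma]\rangle/2}=\tau(M^*)\,\zeta(F),
\end{equation}
up to a factor $\pm t^k$. The statement for a single spin$^c$ structure follows, up to sign, from \cite{HL2} and \cite{Turaev}.

The right side of \eqref{eq:mark} is a signed count of \emph{configurations}, each made of closed orbits and of flow lines that pair off the critical points. The left side is the Euler characteristic of a Floer homology. One expects, then, that the configurations generate a complex computing that homology. Mark suggests such a theory, extending a conjecture of Salamon \cite{Salamon} about mapping tori. Lee \cite[\S2.2]{Lee} describes the expected picture for harmonic $\phi$, and the question is raised again by Chaidez, Edtmair, Wang, Yao and Zhao \cite{CEWYZ}.

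To our knowledge such a complex has been found in two cases. When $\phi$ has no critical points and $F$ preserves area, it is the periodic Floer complex, by the theorem of Lee and Taubes \cite{LT}. When the spin$^c$ structure is extremal for a connected level set of least genus, so that no closed orbits occur, it was constructed by Lekili \cite{Lekili}. In a related direction, Alfieri and Tsang \cite{AT} compute the sutured Floer homology of the complement of certain orbits of a pseudo-Anosov flow from a complex generated by multi-orbits.

In this paper we construct the complex for any number of critical points and every spin$^c$ structure. We assume only that the flow has no trapping region, which is weaker than preservation of volume, and we show that this assumption cannot be omitted. We work throughout with Heegaard Floer homology, which is isomorphic to Seiberg--Witten--Floer homology by \cite{KLT}.

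\begin{rem}
Our differential counts holomorphic discs for a Heegaard diagram built from the flow, and it depends on auxiliary choices. We do not identify it with a count of curves in $\R\times X$, as Lee and Taubes do in their case, or with a Floer differential for the totally real submanifolds of \cite[Theorem 2.5]{Mark}. Thus Salamon's conjecture and Mark's extension of it are not proved here.
\end{rem}

Several ideas in the proof have earlier sources. Cell structures fitted to a return map appear in \cite{SS} and \cite{HL2}. Heegaard surfaces made of two level sets joined by tubes appear in \cite{Lekili}, and generators are read as loops in a graph in \cite{AT}. Chain recurrence replaces preservation of area in Franks's work on the Poincar\'e--Birkhoff theorem \cite{Franks}, and cones of homology directions go back to Schwartzman and Fried \cite{Fried}.

\section{Statement of results}

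We first define the generators and the groups they will compute.

\subsection{$S^1$--valued Morse theory}

Let $X$ be a closed connected oriented Riemannian 3--manifold. Let $\phi\colon X\to S^1$ be a Morse function with $N\ge0$ critical points of each index 1 and 2, and no others. As in \cite{HL2} we assume that the flow of $\nabla\phi$ is \emph{generic}: ascending and descending manifolds meet transversely, and all closed orbits, including multiple covers, are nondegenerate. A flow line between critical points then runs from index 1 to index 2. We call it a \emph{connecting line}. An embedded closed orbit is \emph{hyperbolic} if its linearized return map has real eigenvalues on opposite sides of the unit circle. It is \emph{positive} or \emph{negative} according to their sign.

\begin{defn}
A \emph{configuration} $\Gamma$ consists of $N$ connecting lines that match the index 1 points with the index 2 points, together with a finite set of embedded closed orbits with positive integer multiplicities. A hyperbolic orbit must have multiplicity one. The \emph{sign} $\epsilon(\Gamma)$ is the product of the sign of the matching, the signs of the connecting lines in the Novikov differential, and a factor $-1$ for each positive hyperbolic orbit.
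\end{defn}

An embedded orbit crossing $\Sigma$ in $k$ points contributes the factor $1-t^k$ to $\zeta(F)$ if it is positive hyperbolic, $1+t^k$ if it is negative hyperbolic, and $(1-t^k)^{-1}$ otherwise. Hence
\[
\tau(M^*)\,\zeta(F)=\sum_\Gamma\epsilon(\Gamma)\,t^{\Gamma\cdot\Sigma}.
\]

Consider 1--chains $\Gamma$ whose boundary is the sum of the index 2 points minus the sum of the index 1 points. Cancelling the zeros of $\nabla\phi$ along $\Gamma$ gives a spin$^c$ structure $\s(\Gamma)$. This identifies the homology classes of such chains with the spin$^c$ structures on $X$; see \cite[\S2.2]{HL2}. For a closed surface $S$ positively transverse to the flow,
\begin{equation}\label{eq:c1}
\langle c_1(\s(\Gamma)),[S]\rangle=\chi(S)+2\,\Gamma\cdot S.
\end{equation}
Let $\cC(\s)$ be the finite set of configurations with $\s(\Gamma)=\s$.

A \emph{trapping region} is a compact set, neither empty nor all of $X$, that the flow carries into its own interior for all positive times. There is none if the flow preserves a volume form $\mathrm{vol}$. In that case $\iota_{\nabla\phi}\mathrm{vol}$ is closed, and we call its class in $H^2(X;\R)$ the \emph{flux}. If $\phi$ is harmonic, the flow preserves the Riemannian volume and the flux is $[*d\phi]$.

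\subsection{Twisted Floer homology}

Let $\F=\Z/2$, and let $\Lambda$ be the Novikov field of series $\sum T^{r_i}$ with real exponents $r_i\to+\infty$. Its valuation is the least exponent. For $\eta\in H^2(X;\R)$, write $HF^\circ(X,\s;\eta)$ for Heegaard Floer homology with coefficients in $\Lambda$, where $P\in H_2(X;\Z)$ acts as $T^{\eta(P)}$.

Call $\eta$ \emph{injective} if it is injective on $H_2(X;\Z)$. Such classes are dense. For them $\Lambda$ is an extension of the fraction field of $\F[H_2(X;\Z)]$, so they all give Floer groups of the same dimension.

\begin{defn}
For $\eta\ne0$ put
\[
HF(X,\s;\eta)=\begin{cases}HF^-(X,\s;\eta)&\text{if $c_1(\s)$ is a positive multiple of $\eta$ in $H^2(X;\R)$,}\\ HF^+(X,\s;\eta)&\text{otherwise.}\end{cases}
\]
\end{defn}

By Lemma \ref{lem:structure} below, this space is finite-dimensional and always contains $HF^+(X,\s;\eta)$ as a summand. The first case reflects wall-crossing. For example, the suspension of an irrational rotation of $S^2$ has $n+1$ configurations with $\Gamma\cdot S^2=n$. The corresponding group $HF^-$ of $S^1\times S^2$ has dimension $n+1$, while $HF^+$ vanishes.

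\subsection{Results}

\begin{thm}\label{thm:main}
Suppose that the flow of $\nabla\phi$ is generic and has no trapping region, and let $\s$ be any spin$^c$ structure on $X$. There is a nonempty open set $\cU\subset H^2(X;\R)\setminus\{0\}$ such that, for each $\eta\in\cU$, the $\Lambda$--vector space with basis $\cC(\s)$ carries a differential with
\[
H_*\big(\Lambda\langle\cC(\s)\rangle\big)\cong HF(X,\s;\eta).
\]
The differential reverses the sign $\epsilon$, and the isomorphism respects the relative $\Z/2$--gradings. If the flow preserves a volume form, then $\cU$ can be chosen to contain the flux.
\end{thm}

The Euler characteristic of this complex is the Hutchings--Lee count in the class $\s$. Summing over the $\s$ with a given value of $\langle c_1(\s),[\Sigma]\rangle$ gives a coefficient of \eqref{eq:mark}. The theorem also controls the unsigned count, on which \eqref{eq:mark} gives no information when its terms cancel.

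\begin{cor}\label{cor:morse}
Under the hypotheses of Theorem \ref{thm:main},
\[
\#\cC(\s)\ \ge\ \dim_\Lambda HF^+(X,\s;\eta)
\]
for every injective $\eta$, and also for the flux if the flow preserves a volume form.
\end{cor}

This follows because $\cU$ contains injective classes. If $b_1(X)=1$ and $c_1(\s)$ is not torsion, the twisting can be removed by rescaling the generators and $U$. The lower bound is then the dimension of the untwisted group $HF^+(X,\s;\F)$, which by \cite{KLT} is the balanced monopole Floer group $\check{HM}$.

Write $\|P\|$ for the Thurston norm. Ni \cite[Theorem 3.6]{Ni} shows that if $X$ is irreducible and $P\in H_2(X;\Z)$ is nonzero, then for $\eta$ in a nonempty open set there is an $\s$ with $\langle c_1(\s),P\rangle=\|P\|$ and $HF^+(X,\s;\eta)\ne0$. Taking $\eta$ injective, we obtain the following.

\begin{cor}
Suppose in addition that $X$ is irreducible. For every nonzero $P\in H_2(X;\Z)$ there is a configuration $\Gamma$ with $\langle c_1(\s(\Gamma)),P\rangle=\|P\|$.
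\end{cor}

Formula \eqref{eq:mark} holds for every generic flow, so it is natural to ask whether Theorem \ref{thm:main} does too. It does not, for any choice of twisting.

\begin{thm}\label{thm:example}
There are $X$, $\phi$, a metric with generic gradient flow, and a spin$^c$ structure $\s$, such that $\cC(\s)$ is empty but $HF^+(X,\s;\eta)\neq0$ for every $\eta$.
\end{thm}

\begin{rem}
Theorem \ref{thm:main} also applies to a nonzero harmonic 1--form with arbitrary periods, nondegenerate zeros and generic dual flow. Adding a small closed form that vanishes near the zeros makes the periods rational. For a suitable metric the original vector field is the gradient of the resulting circle-valued function, and it still preserves the original volume form.
\end{rem}

Section \ref{sec:review} lists the facts we need from Heegaard Floer theory, and Section \ref{sec:return} studies approximate orbits of the return map. In Section \ref{sec:standard} we build a Heegaard diagram from the flow, and in Section \ref{sec:calc} we show that it has exactly two generators for each configuration. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Theorem \ref{thm:example} in Section \ref{sec:example}. Section \ref{sec:flux} contains the deferred proof of a lemma about the flux.

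\section{Review of Heegaard Floer theory}\label{sec:review}

Let $(H,\boldsymbol\alpha,\boldsymbol\beta,w)$ be a pointed Heegaard diagram for $X=U_\alpha\cup U_\beta$, with $H$ oriented as $\partial U_\alpha$. Its \emph{regions} are the components of the complement of the curves. Periodic domains $P$ are normalized by $n_w(P)=0$ and identified with classes in $H_2(X;\Z)$. We use the following facts from \cite{OS1,OS2}.

\smallskip
(1) A generator $\x$ has a spin$^c$ structure $\s_w(\x)$. It is obtained from the gradient of a Morse function adapted to the diagram by cancelling zeros along the flow lines through $\x$ and $w$. The Maslov index of $P$ at $\x$ is $\langle c_1(\s_w(\x)),P\rangle$. The intersection signs of the generators give the relative $\Z/2$--grading.

(2) The diagram is \emph{strongly $\s$--admissible} if every nonzero $P$ with $\langle c_1(\s),P\rangle=2n\ge0$ has a multiplicity greater than $n$. In that case $HF^-(X,\s;\eta)$ is the homology of the free $\Lambda[U]$--module $CF^-$ on the generators in the class $\s$, with differential the finite sum
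\[
\partial\x=\sum_{\y}\ \sum_{\psi\in\pi_2(\x,\y),\ \mu(\psi)=1}\#\widehat{\mathcal M}(\psi)\,T^{\eta(\psi)}U^{n_w(\psi)}\,\y .
\]
Here $\eta(\psi)$ is any additive function of $\psi$ that vanishes on $[H]$ and agrees with $\eta$ on periodic domains. Only classes with nonnegative domains contribute.

(3) Suppose the domain of $\psi$ is a bigon with convex corners in a disc or annulus of $H$ that contains no other coordinate of $\x$, and that it lifts to an embedded bigon in the universal cover. Suppose also that it covers each corner only once. Then $\mu(\psi)=1$ and $\#\widehat{\mathcal M}(\psi)=1$, by the Riemann mapping theorem.

(4) With totally twisted coefficients, $HF^\infty(X,\s)\cong\F[U,U^{-1}]$, and $P\in H_2(X;\Z)$ acts as $U^{\langle c_1(\s),P\rangle/2}$. This is \cite[Theorem 10.12]{OS2} and the remark following it.

\begin{lemma}\label{lem:structure}
If $\eta\ne0$, then $HF^-(X,\s;\eta)$ is finite-dimensional. It is the direct sum of $HF^\infty(X,\s;\eta)$ and a copy of $HF^+(X,\s;\eta)$ on which $U$ is nilpotent. If the first summand is nonzero, then $\eta=\kappa\,c_1(\s)/2$ for a real number $\kappa$, and every eigenvalue of $U$ on that summand has valuation $\kappa$.
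\end{lemma}

\begin{proof}
By (4) and the universal coefficient spectral sequence, $U^{\langle c_1(\s),P\rangle/2}-T^{\eta(P)}$ acts nilpotently on $HF^\infty=HF^-[U^{-1}]$ for every $P$. This Laurent polynomial is nonzero when $\eta(P)\ne0$. So $HF^-$ is a finitely generated torsion $\Lambda[U]$--module, and it splits into parts on which $U$ is invertible and nilpotent. The exact sequence relating $HF^-$, $HF^\infty$ and $HF^+$ identifies the two parts. An eigenvalue of $U$ on $HF^\infty$, in an algebraic closure of $\Lambda$, is a root of all the polynomials above. Taking valuations gives the last assertion.
\end{proof}

\section{The return map}\label{sec:return}

From here to the end of Section \ref{sec:proof} we assume the hypotheses of Theorem \ref{thm:main}. No closed orbit is attracting or repelling. So an embedded closed orbit that is not hyperbolic is \emph{elliptic}, with eigenvalues $e^{\pm2\pi i\vartheta}$ and $\vartheta$ irrational.

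Cut $X$ along a regular level $\Sigma$ to obtain a cobordism $W$. By rearranging critical values \cite[\S4]{Milnor} we find a surface $S\subset W$, transverse to the flow, that divides $W$ into a lower part $W_1$ containing the index 1 points and an upper part $W_2$ containing the index 2 points. Neither $\Sigma$ nor $S$ need be connected.

A \emph{segment} is the flow line in $W$ through a point of $S$. It starts on $\Sigma$ or at an index 1 point, and it ends on $\Sigma$ or at an index 2 point. When both ends are on $\Sigma$, the return map $F$ sends the start to the end. The \emph{degree} of a 1--chain is its intersection number with $S$. Fix $\s$, let $d$ be the common degree of the chains representing it, and fix an integer
\[
D>\max\{d,\ \tfrac12\langle c_1(\s),[S]\rangle,\ 0\}.
\]
Objects of degree at most $D$ are called \emph{short}.

We use the standard compactness and gluing properties of the flow. A sequence of flow lines of bounded degree has a subsequence converging to a possibly broken flow line, and every broken flow line with ends on $\Sigma$ is a limit of unbroken ones. Connecting lines run only from index 1 to index 2, so a flow line with a break can neither be closed nor join two critical points. Together with nondegeneracy, this shows that there are finitely many short closed orbits and short connecting lines.

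Let $\bS$ be obtained from $\Sigma$ by replacing each point on a short elliptic orbit with its circle of directions, and give $\bS$ a Riemannian metric. The map $F$ extends smoothly to $\partial\bS$, and its return map to each boundary circle is conjugate to an irrational rotation.

We single out finitely many \emph{special points} of $\bS$, with coordinates $(x,y)$ near them.
\begin{itemize}
\item[(H)] The points on short hyperbolic orbits. At one point of each orbit, choose coordinates in which the return map of the orbit is $(x,y)\mapsto(xg_1,yg_2)$. Here $g_1,g_2$ are functions with $|g_1|\ge\lambda$ and $|g_2|\le1/\lambda$ for a constant $\lambda>1$.
\item[(C)] The points on short connecting lines. At the first point of a line from $p$ to $q$, choose coordinates in which the local branch of the ascending manifold of $p$ is the $x$--axis and that of the descending manifold of $q$ is the $y$--axis.
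\item[(E)] For each short elliptic orbit $\gamma$, the points $z_\gamma,Fz_\gamma,\dots,F^Dz_\gamma$, where $z_\gamma\in\partial\bS$ lies over a chosen point $v_\gamma\in\gamma\cap\Sigma$. At $z_\gamma$ choose half-plane coordinates with $x\ge0$.
\end{itemize}
Transport these coordinates by $F$ to the succeeding special points. Then $F$ is the identity in coordinates, except at one step of each hyperbolic orbit.

Choose an interior point $z_0$ such that $F^i(z_0)$ is defined and different from $z_0$ for $0<|i|\le D+1$. Around each special point $z$ choose a closed coordinate disc or half-disc $Z_z$, called a \emph{zone}, and a slightly larger open one $Z'_z$. We take them so small that the following hold.
\begin{itemize}
\item The closures of the $Z_z'$ are disjoint and miss $z_0$ and $F(z_0)$.
\item The closure of $F^{\pm1}(Z'_z)$ meets the closure of $Z'_{z'}$ only if $z'=F^{\pm1}(z)$.
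\item Each of the finitely many components of the domain of $F$ contains a point that lies outside the zones and has its image outside the zones.
\end{itemize}
The second condition can be met at the ends of a connecting line because the one-dimensional ascending and descending manifolds contain no special points. Put
\[
\Omega=\bS\setminus\Big(\partial\bS\cup\bigcup Z_z\Big).
\]

\begin{lemma}\label{lem:short}
The following holds for all small $\varepsilon>0$. Consider a sequence of $k$ segments, $1\le k\le D$, each ending within $2\varepsilon$ of the start of the next.
\begin{enumerate}
\item If the last ends within $2\varepsilon$ of the start of the first, then the sequence follows a short hyperbolic orbit.
\item Suppose that the first starts at an index 1 point or within $2\varepsilon$ of $z_0$ or some $z_\gamma$, and that the last ends at an index 2 point or within $2\varepsilon$ of $z_0$ or $\partial\bS$. Then the sequence follows a short connecting line from end to end, or follows $z_\gamma,\dots,F^kz_\gamma$.
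\end{enumerate}
Here ``follows'' means that the ends of the segments on $\bS$ lie in the discs of half the radius of the zones about the successive special points.
\end{lemma}

\begin{proof}
Otherwise let $\varepsilon\to0$ and pass to a limit, which is a possibly broken flow line of degree $k$. In (1) it is closed, hence unbroken. There are no periodic points on $\partial\bS$, so it covers a short hyperbolic orbit. In (2), the choice of $z_0$ prevents the limit from starting or ending there. The boundary is invariant, so the limit starts at some $z_\gamma$ if and only if it ends on $\partial\bS$. In the remaining case it joins two critical points, so it is a connecting line.
\end{proof}

Fix such an $\varepsilon$, also so small that loops of length less than $10\varepsilon$ in $\bS$ are contractible in $\Sigma$. A \emph{jump} is a path in $\Omega$ of length less than $\varepsilon$. A \emph{chain} is a path in $X$ made of jumps and of segments with both ends in the interior of $\bS$, in which no two jumps are consecutive.

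\begin{lemma}\label{lem:reach}
For any nonempty open sets $O,O'\subset\Omega$ there is a chain that begins with a segment starting in $O$ and finishes with a segment ending in $O'$.
\end{lemma}

\begin{proof}
Pick points $o\in O$ and $o'\in O'$. Shrinking the $Z'_z$ for this proof, we may assume that both lie outside their closures. Call $x_0,\dots,x_k\in\bS$, $k\ge1$, a \emph{$\rho$--sequence} if each $F(x_i)$, $i<k$, is defined and within $\rho$ of $x_{i+1}$.

We first show that for every $\rho>0$ some $\rho$--sequence starts within $\rho$ of $o$ and ends at $o'$. Since there is no trapping region, any two points of $X$ are joined by pseudo-orbits of the flow with arbitrarily small errors \cite[Chapter II]{Conley}. The function $\phi$ increases along the flow, so each passage of such a pseudo-orbit across $W$ is close to a possibly broken flow line, and hence to a segment. This proves the assertion for a metric on $\Sigma$. A sequence with very small errors in $\Sigma$ can fail to be a $\rho$--sequence in $\bS$ only very near $\partial\bS$. But $F$ is minimal on the union of the circles over an elliptic orbit, so any two points near that union are joined by a $\rho$--sequence. We use these to replace the offending parts.

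Now let $x_i,x_j$ be consecutive among those terms that lie outside $\bigcup Z'_z$. We claim that some unbroken flow line runs from a point near $x_i$ to a point near $x_j$, with an error that tends to zero uniformly with $\rho$. If not, take counterexamples with $\rho\to0$. If $j-i$ stays bounded, they converge to a possibly broken flow line, which is a limit of unbroken ones. If $j-i\to\infty$, the intermediate terms lie in the sets $Z'_z$ of a single hyperbolic orbit. Then $x_i$ converges to a point on its stable manifold and $x_j$ to a point on its unstable manifold. The inclination lemma supplies orbits passing arbitrarily near both. Each case is a contradiction.

Move the flow lines so obtained slightly off $\partial\bS$. The complement of $\bigcup Z'_z$ is compact and disjoint from the zones. So for small $\rho$ the end of each flow line is joined to the start of the next by a jump.
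\end{proof}

A chain is \emph{based} if it begins with the segment starting at $z_0$ and finishes with a jump to $z_0$.

\begin{lemma}\label{lem:flux}
If the flow preserves a volume form, there are based chains $\sigma_1,\dots,\sigma_m$ such that the Poincar\'e dual of the flux lies in the interior of the convex cone spanned by their classes in $H_1(X;\R)$.
\end{lemma}

The proof is given in Section \ref{sec:flux}. If no volume form is given, put $m=0$. We may insert a short jump after the first segment of each $\sigma_i$, and then move the orbit pieces between jumps independently. In this way we arrange that the starting points of all segments of the $\sigma_i$, other than the first ones, are distinct from each other and from $z_0$.

\section{Standardization of $X$}\label{sec:standard}

We now choose a fine cell decomposition of $\Sigma$ and use the flow to turn it into a Heegaard diagram.

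Let $\delta<\varepsilon/2$ be small. Choose a smooth cell decomposition $\cT$ of $\Sigma$ and a dual decomposition $\cT^*$. We write $v^*,e^*,f^*$ for the duals of a vertex, an edge and a face. The points on short elliptic orbits are to be vertices, called \emph{elliptic vertices}, and the edges ending at them are called \emph{spokes}. In $\bS$ all cells of both decompositions are to have diameter less than $\delta$, except that the dual of an elliptic vertex is a collar of width less than $\delta$. The point $z_0$ lies inside a face $f_0$ with at least $m$ vertices.

On the sets $Z'_z$ we prescribe the decompositions. Put $\theta=1-1/\lambda$, take $r>0$ small, and let
\[
I=\{\pm(1+i\theta)r: i=0,1,\dots\},\qquad J=\{0\}\cup\{\pm(1+(i+\tfrac12)\theta)r: i=0,1,\dots\}.
\]
In cases (H) and (C), $\cT$ is the grid of lines $x\in I$, $y\in J$, and $\cT^*$ is the grid of lines $x\in J$, $y\in I$. The edges $[-r,r]\times\{y\}$ are called \emph{central}. In case (E), $\cT$ is the square grid of side $r$ with the line $x=0$ collapsed to the elliptic vertex, and $\cT^*$ passes through the midpoints. Let $e_\gamma$ be the spoke $[0,r]\times\{0\}$ at $z_\gamma$. Filling the rest of $\Sigma$ with small polygons gives such decompositions for arbitrarily small $\delta$.

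At a step where $F$ is the identity in coordinates, $F(e)$ meets just one dual edge, that of the copy of $e$, and does so in one transverse point. The remaining step is handled by the next lemma, in which all cells are closed.

\begin{lemma}\label{lem:grid}
Consider cells in the sets $Z'_z$ of a short hyperbolic orbit.
\begin{enumerate}
\item If $e_i$ is a cyclic sequence of edges such that $F(e_i)$ meets $e_{i+1}^*$, then each $e_i$ is the edge through a point of the orbit. Each of these intersections is one transverse point.
\item There is no infinite sequence of vertices with $F(v_i)\in v_{i+1}^*$, and no infinite sequence of faces with $F^{-1}(f_i^*)\in f_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may ignore the identity steps and consider the map $(x,y)\mapsto(xg_1,yg_2)$. For a noncentral edge $e$, let $\mu(e)\ge r$ be the minimum of $|x|$ on $e$. Suppose its image meets $e'^*$. Then $e'$ is noncentral, since duals of central edges lie in the $y$--axis. Moreover
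\[
\mu(e')\ge\lambda\mu(e)-\theta r/2>\mu(e).
\]
So a cyclic sequence contains only central edges.

If the image of the central edge at height $y$ meets the dual of the one at height $y'$, it does so at the image of $(0,y)$. Then either $y'=0$, or $|y|>r$ and $|y'|\le|y|/\lambda+\theta r/2<|y|$. So all the heights in a cyclic sequence are zero, and the intersection is at the origin. This proves (1).

Vertices have $|x|\ge r$ and dual vertices have $|y|\ge r$. The displayed estimate shows in the same way that $|x|$ increases strictly at each return of the $v_i$, and $|y|$ at each return of the $f_i^*$. This proves (2).
\end{proof}

These conclusions rest on disjointness of compact sets and on transversality, so they survive a sufficiently $C^1$--small perturbation of $\cT$ and $\cT^*$. We make such a perturbation, fixing the elliptic vertices, to put both decompositions in general position with respect to the flow.

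Finally, add to $\cT^*$ a small loop $\ell$ in $f_0$, based at $f_0^*$ and otherwise disjoint from $\cT^*$. It cuts off a disc $\Delta$ from one of the dual cells. We regard $\Delta$ as the dual cell of an extra vertex, the \emph{root}.

Given a diffeomorphism $j$ of $\Sigma$, put $G=j\circ F$. For a vertex $v$ of $\cT$, let $\pi(v)$ be the vertex, possibly the root, whose dual cell contains $G(v)$. As an exception, let $\pi(v_\gamma)$ be the other end of $e_\gamma$. For a face $f\ne f_0$, let $\pi(f)$ be the face containing $G^{-1}(f^*)$.

\begin{lemma}\label{lem:trees}
If $\delta$ is small enough, there is an isotopy from the identity to a diffeomorphism $j$, supported in $\Omega$ and with tracks of length less than $\varepsilon$, such that:
\begin{enumerate}
\item iterating $\pi$ takes every vertex to the root and every face to $f_0$;
\item for $1\le i\le m$, the path to the root from some vertex $v_i$ of $f_0$, realized by segments and short paths in $\Sigma$ and closed up near $z_0$, is homologous to $\sigma_i$.
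\end{enumerate}
\end{lemma}

\begin{proof}
We first choose $\pi$ combinatorially, by listing the allowed moves.
\begin{itemize}
\item The vertex $v_\gamma$ must move along $e_\gamma$. Any other vertex $v$ with $F(v)\notin\Omega$ must move to the vertex whose dual cell contains $F(v)$.
\item If $F(v)\in\Omega$, then $v$ may move to any vertex, or the root, whose open dual cell can be reached from $F(v)$ by a jump.
\item A face $f$ with $f^*\notin\Omega$ must move to the face containing $F^{-1}(f^*)$.
\item If $f^*\in\Omega$, then $f$ may move to any face $f'$ such that $f^*$ can be reached by a jump from a point of $F(\operatorname{int}f')$.
\end{itemize}

A succession of forced moves must end. Near a hyperbolic orbit this is Lemma \ref{lem:grid}(2). In cases (C) and (E) each forced move passes to the next zone, or to the previous one for faces, and there are only finitely many. The one exception is a move to an elliptic vertex. From there the forced moves lead to $v_\gamma$, then to the outer end of $e_\gamma$, and then through the copies of that vertex until they leave the zones.

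Next, fix a chain. For small $\delta$, moves of vertices can follow it as closely as we wish. Indeed, $F$ is continuous at the finitely many starting points of its segments, these points avoid the collars, and the existence of a jump between two points is an open condition. In the same way, moves of faces can follow it backwards.

Choose finitely many small open sets $O_k\subset\Omega$ such that each point of $\Omega$ is joined by jumps to all the points of some $O_k$. By Lemma \ref{lem:reach} there are chains from each $O_k$ to a small neighbourhood of $z_0$. There are also chains that begin with the segment from $z_0$ and end in each $O_k$. These finitely many chains do not depend on $\delta$. So for small $\delta$, every vertex can be moved to the root and every face to $f_0$.

Starting at distinct vertices $v_1,\dots,v_m$ of $f_0$, follow the chains $\sigma_i$ to the root. For small $\delta$ the resulting paths are embedded and have no vertex but the root in common. Define $\pi$ along them. At any other vertex, let $\pi$ be the first move of a shortest route to these paths or to the root. At a face, let it be the first move of a shortest route to $f_0$. Then (1) and (2) hold.

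It remains to realize the chosen jumps by an isotopy, which we do as in \cite{NS}. The starting points $F(v)$ of the vertex jumps are distinct, and so are the endpoints $f^*$ of the face jumps. The other ends may be varied in open sets. So we may assume that all starting points are distinct and all endpoints are distinct. Traverse each jump in unit time with speed less than $\varepsilon$. Since $\Sigma$ has dimension two, after a small perturbation no two are at the same place at the same time. Extend their velocities to a time-dependent vector field of norm less than $\varepsilon$ with compact support in $\Omega$. Its flow is the required isotopy.
\end{proof}

Perturb $j$ slightly in $\Omega$ to restore general position. Then alter the flow just below $\Sigma$ by the isotopy, so that its return map is $G$. The word ``segment'' will still refer to the original flow.

For each vertex $v$ of $\cT$, let $\tau_v\subset W_1$ be a thin tube around the flow line starting at $v$. For each face $f$, let $\tau_f\subset W_2$ be a thin tube around the flow line ending at $f^*$. Put
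\[
U_\alpha=\Big(W_1\setminus\bigcup_v\tau_v\Big)\cup\bigcup_f\tau_f,\qquad
U_\beta=\Big(W_2\setminus\bigcup_f\tau_f\Big)\cup\bigcup_v\tau_v .
\]
Their common boundary $H$ consists of $S$ and $\Sigma$, with holes, joined by the walls of the tubes. The following curves on $H$ bound disjoint discs in $U_\alpha$:
\begin{itemize}
\item $\alpha_e$, the boundary of the strip swept out in $W_1$ by an edge $e$;
\item $\alpha_p$, the ascending circle in $S$ of an index 1 point $p$;
\item $\alpha_f$, the meridian of $\tau_f$ at its end on $\Sigma$.
\end{itemize}
The following curves bound disjoint discs in $U_\beta$:
\begin{itemize}
\item $\beta_e$ and $\beta_\ell$, the boundaries of the strips swept out backwards in $W_2$ by $e^*$ and $\ell$;
\item $\beta_q$, the descending circle in $S$ of an index 2 point $q$;
\item $\beta_v$, a meridian of $\tau_v$.
\end{itemize}

Cutting $W_1$ along the ascending discs leaves a product $\Sigma\times[0,1]$. So the first family of discs cuts $U_\alpha$ into balls, one for each face. Likewise the second cuts $U_\beta$ into balls, one for each vertex including the root. The disc of $\alpha_f$, for $f\ne f_0$, lies between the balls of $f$ and $\pi(f)$. The disc of $\beta_v$, for $v$ not one of the $v_\gamma$, lies between the balls of $v$ and $\pi(v)$. The disc of $\beta_{e_\gamma}$ lies between the balls of $v_\gamma$ and $\pi(v_\gamma)$.

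By Lemma \ref{lem:trees}(1) these discs form spanning trees for the two sets of balls. We discard them. Each of $U_\alpha$ and $U_\beta$ is cut into a single ball by the remaining discs, so the remaining curves form a Heegaard diagram for $X$. They are
\[
\boldsymbol\alpha=\{\alpha_e,\ \alpha_p,\ \alpha_{f_0}\},\qquad
\boldsymbol\beta=\{\beta_e\ (e\text{ not an }e_\gamma),\ \beta_q,\ \beta_\ell,\ \beta_{v_\gamma}\}.
\]
The part of $\Delta$ that lies in $H$ is a bigon region $B$ bounded by $\alpha_{f_0}$ and $\beta_\ell$. We put the basepoint $w$ in $B$.

\section{Preliminary calculations}\label{sec:calc}

We encode the intersection points in a directed graph. Its \emph{nodes} are the edges $e$ of $\cT$ other than the $e_\gamma$. It also has \emph{sources} $p,f_0,e_\gamma$ and \emph{sinks} $q,\ell,v_\gamma$. Thus a node indexes both an $\alpha$ curve and a $\beta$ curve, a source only an $\alpha$ curve, and a sink only a $\beta$ curve. For each intersection point other than the points $e\cap e^*$ on $\Sigma$, draw an arrow from the index of its $\alpha$ curve to the index of its $\beta$ curve.

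An arrow coming from a point of $S$ determines a segment. The other arrows, which we call \emph{local}, are as follows: two arrows $f_0\to\ell$ at the corners of $B$, an arrow $f_0\to e$ for each side $e$ of $f_0$, and an arrow $e\to v_\gamma$ for each spoke $e$ at $v_\gamma$.

A generator $\x$ is the same as a family of disjoint embedded cycles and source-to-sink paths that uses every source and every sink. At each unused node $e$ its coordinate is $e\cap e^*$. Along a cycle or path, each segment ends within $\varepsilon+2\delta<2\varepsilon$ of the start of the next. Join the segments of $\x$ by short paths in $\Sigma$, and close up in the same way near $z_0$ and the $v_\gamma$. The result is a 1--chain $\Gamma(\x)$ from the index 1 points to the index 2 points.

\begin{lemma}\label{lem:spinc}
For every generator, $\s_w(\x)=\s(\Gamma(\x))$.
\end{lemma}

\begin{proof}
Let $\nu$ be a gradient field on $\Sigma$ whose unstable manifolds are the cells of $\cT$ and whose stable manifolds are their duals. On a collar $\Sigma\times[-1,1]$ with coordinate $s$, replace the flow by
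\[
V=b_1(s)\,\partial_s+b_2(s)\,\nu .
\]
Here $b_1$ equals 1 near $\pm1$ and has just two zeros, both simple, at $\pm\frac12$. The bump function $b_2\ge0$ is positive on $[-\frac12,\frac12]$. This creates two zeros for each cell of $\cT$. Create one more cancelling pair near $f_0^*$, for $\ell$ and the root. Then $V$ is a gradient-like field for a real-valued Morse function. Its ascending and descending discs are those of Section \ref{sec:standard}, including the discarded ones, and its sources and sinks are the centres of the balls.

To obtain our diagram, one cancels each ball other than those of $f_0$ and the root against the discarded disc that leads from it towards $f_0$ or the root. So $\s_w(\x)$ is represented by $V$ together with the 1--chain made of these cancelling flow lines and the flow lines through $\x$ and $w$.

Now cancel the extra pair, and raise $b_1$ to 1. The zeros belonging to each cell cancel along a vertical arc, and the resulting field deforms to $\nabla\phi$ with no further change in its zeros. Under such a homotopy the same spin$^c$ structure is represented by the old chain corrected by the tracks of the zeros \cite[\S2.2]{HL2}.

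The tracks cancel the flow lines belonging to the discarded $\alpha_f$ and $\beta_v$, and those through the points $e\cap e^*$. All the other pieces in the collar are short. They join the segments of $\x$ to one another, or form small loops near $z_0$ and the $v_\gamma$. The corrected chain is therefore homologous to $\Gamma(\x)$.
\end{proof}

\begin{prop}\label{prop:gens}
The generators in the class $\s$ are in bijection with the pairs consisting of a configuration $\Gamma\in\cC(\s)$ and a corner of $B$. The corner is a coordinate of the generator. For a fixed corner, the intersection sign of the generator is $\epsilon(\Gamma)$ up to one overall sign.
\end{prop}

\begin{proof}
By Lemma \ref{lem:spinc} a generator in the class $\s$ has $d\le D$ segments. So we list the cycles and source-to-sink paths with at most $D$ segments. Those with none are the two arrows $f_0\to\ell$ and the arrows $e_\gamma\to v_\gamma$. Lemma \ref{lem:short} applies to all the others. Their nodes lie in the zones, where $j$ is the identity, and there are three cases.

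A cycle follows a short hyperbolic orbit. By Lemma \ref{lem:grid}(1), each such orbit is followed by exactly one embedded cycle, which goes around it once.

A path may follow a short connecting line. If the line lies in $W$, the path is the corresponding arrow $p\to q$. Otherwise all its nodes are copies of one edge. The first arrow forces this edge to lie on the $x$--axis, and the last forces it to be central. So each short connecting line is followed by exactly one path.

A path may start at $e_\gamma$ and follow $z_\gamma,\dots,F^kz_\gamma$. Its nodes are then the successive copies of $e_\gamma$. It can end only with the local arrow to $v_\gamma$, and that arrow exists exactly when $k$ is a multiple of the degree of $\gamma$. So there is exactly one path for each multiplicity of $\gamma$ of degree at most $D$, including multiplicity zero.

Different orbits and lines use different zones and hence different nodes. A generator of degree $d$ therefore consists of a corner of $B$, a multiplicity for each short elliptic orbit, a set of short hyperbolic orbits, and a matching of the critical points by connecting lines, with total degree $d$. The chain $\Gamma(\x)$ is homologous to this configuration. Lemma \ref{lem:spinc} gives the bijection.

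For the signs, orient the edges and their duals so that $e\cdot e^*=1$. Orient $\alpha_e$ and $\beta_e$ so that on $S$ they follow the images of $e$ and $e^*$. The orientation of $H$ is that of a level surface along $S$ and the opposite one along $\Sigma$. So each point $e\cap e^*$ has sign $-1$.

A path through $k$ nodes removes $k$ such points and changes the matching by $k$ transpositions. It thus contributes the product of the signs of its arrows. A cycle through $k$ nodes changes the matching by $k-1$ transpositions, and contributes minus that product. Orient the horizontal edges in the zones by increasing $x$. The product is then the sign of the line for a connecting line, and the sign of $g_1$ for a hyperbolic orbit. For an elliptic orbit it does not depend on the multiplicity. These are the factors in $\epsilon(\Gamma)$.
\end{proof}

Next assign an area $a_R>0$ to each region $R\ne B$, and area zero to $B$. The area of periodic domains defines a class $\eta\in H^2(X;\R)$. Let $\cU$ be the set of classes that arise in this way, and write $u=\sum a_R$.

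\begin{lemma}\label{lem:area}
The set $\cU$ is open and nonempty, and $\eta([S])>Du$ for every choice of areas. If the flow preserves a volume form, then $\cU$ contains the flux.
\end{lemma}

\begin{proof}
Let $L_R$ be a loop that runs from $w$ to $R$ in $U_\alpha$ and returns in $U_\beta$, missing the retained discs. The multiplicity of a periodic domain $P$ on $R$ is $P\cdot L_R$. Hence $\eta$ is Poincar\'e dual to $\sum a_R[L_R]$. A periodic domain is determined by its multiplicities, so the $L_R$ span $H_1(X;\R)$. It follows that $\cU$ is open and nonempty.

Every region meets $S$ or $\Sigma$. The loop $L_R$ runs along the tree of faces from $f_0$, crosses $R$, and runs along the tree of vertices to the root. It therefore consists of segments, all traversed forwards, and it starts and ends near $z_0$. The gaps between segments are less than $2\varepsilon$, at least until it first enters the collar of an elliptic vertex. It has at least one segment unless $R=B$. Apply Lemma \ref{lem:short}(2) to $L_R$, or to its part before that first entry. We find that $L_R$ has more than $D$ segments, and so $\eta([S])>Du$.

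If $R$ is the region on $\Sigma$ at the corner $v_i$ of $f_0$, then $[L_R]=[\sigma_i]$ by Lemma \ref{lem:trees}(2). Subtract a small positive multiple of $\sum_R[L_R]$ from the dual of the flux. By Lemma \ref{lem:flux} the difference is still a nonnegative combination of the $[\sigma_i]$. So the flux lies in $\cU$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $\eta\in\cU$ and areas $a_R$ that define it. Our diagram need not be admissible. We make it so by winding, as in \cite[\S5]{OS1}, and then cancel the new generators together with half of the old ones.

For each $\alpha$ curve $\alpha_i$ choose two parallel annuli $A_i^\pm\subset H$ whose cores cross $\alpha_i$ once and miss the other $\alpha$ curves. The complement of the $\alpha$ curves is connected and planar, so these annuli can be chosen disjoint from one another and from the closure of $B$. Take them thin, so that together they cover no region. In parallel coordinates $(s,\vartheta)\in[-1,1]\times\R/\Z$, each meets $\alpha_i$ in the arc $\vartheta=0$ and meets the $\beta$ curves in other arcs of constant $\vartheta$.

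Let $b(s)$ be a bump function that rises monotonically from 0 to 1 and falls monotonically back. For a large integer $M$, replace the arc of $\alpha_i$ in $A_i^\pm$ by the graph $\vartheta=\pm Mb(s)$. This is an isotopy that avoids $w$. The old generators persist, with the same spin$^c$ structures and signs.

Suppose that $\alpha_i$ occurs $n_i$ times in the boundary of a periodic domain $P$. Winding changes the multiplicities of $P$ along the cores of the two annuli by $Mn_i$ and $-Mn_i$. The map $P\mapsto(n_i)$ is injective. So the original multiplicities of $P$, and $\langle c_1(\s),P\rangle$, are bounded by a fixed constant times $\max|n_i|$. For large $M$ the new diagram is therefore strongly $\s$--admissible.

Choose a measure on $H$ that gives each original region $R\neq B$ the mass $a_R$, with density positive exactly off $B$ and the annuli. Let $a(\psi)$ be the mass of the domain of $\psi$. Winding does not change the mass of periodic domains, so we may take $\eta(\psi)=a(\psi)-u\,n_w(\psi)$. With $Y=T^{-u}U$, the differential of $CF^-$ becomes
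\[
\partial\x=\sum_{\y,\psi}\#\widehat{\mathcal M}(\psi)\,T^{a(\psi)}\,Y^{n_w(\psi)}\,\y=\partial_0\x+\partial_+\x .
\]
Here $\partial_0$ collects the terms with $a(\psi)=0$. All the exponents of $T$ in $\partial_+$ exceed a fixed positive number. In particular $\partial_0$ is a differential on the free $\F[Y]$--module $C_0$ spanned by the generators in the class $\s$.

\begin{lemma}\label{lem:low}
The homology of $(C_0,\partial_0)$ has an $\F$--basis indexed by $\cC(\s)$, and the parity of a basis element is given by $\epsilon$ up to an overall sign.
\end{lemma}

\begin{proof}
A nonnegative domain of mass zero is supported in $B$ and the interiors of the annuli. Its part in $B$ is zero or $B$ itself. Suppose that its part in an annulus is nonzero. The annulus contains only one $\alpha$ arc, so the boundary of this part is a path from a coordinate of $\x$ to a coordinate of $\y$ along that arc, followed by a path back along a $\beta$ arc. This loop is null-homologous in the annulus. In the universal cover its corners are therefore the two intersections of the graph of $\pm Mb$ with a line of constant $\vartheta$, and the part in question is the bigon between them.

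By fact (3) of Section \ref{sec:review}, each of these bigons has index one and count one. The index is additive, so $\partial_0$ counts exactly the single bigons. They pair off the new intersection points, and $B$ pairs its two corners.

It follows that $C_0$ is a direct sum of tensor products, over $\F[Y]$, of two-term complexes. A pair of new points contributes the acyclic factor $\F[Y]\xrightarrow{1}\F[Y]$. The corners of $B$ contribute $\F[Y]\xrightarrow{Y}\F[Y]$. So only the summands made of old generators have homology. By Proposition \ref{prop:gens} there is one such summand for each $\Gamma\in\cC(\s)$, and it is a copy of $\F[Y]\xrightarrow{Y}\F[Y]$. Its homology is $\F$, generated by the terminal corner.
\end{proof}

Let $\Lambda\langle Y\rangle$ be the ring of series $\sum f_i(Y)T^{r_i}$ with $f_i\in\F[Y]$ and $r_i\to+\infty$, and put
\[
\widehat C=CF^-\otimes_{\Lambda[Y]}\Lambda\langle Y\rangle .
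\]
Choose an $\F$--linear deformation retraction of $C_0$ onto its homology, with inclusion $\iota$, projection $\varpi$ and homotopy $k$. Extend these maps termwise to series in $T$. The map $k\partial_+$ raises exponents of $T$ by a definite amount. So the series
\[
\partial_{\cC}=\sum_{n\ge0}\varpi\,\partial_+(k\,\partial_+)^n\,\iota
\]
converges, as do the other series in the homological perturbation lemma. That lemma shows that $\partial_\cC$ is an odd differential on $\Lambda\langle\cC(\s)\rangle$, and that the resulting complex is homotopy equivalent to $\widehat C$.

It remains to compute the homology of $\widehat C$. The ring $\Lambda\langle Y\rangle$ is torsion-free, hence flat, over $\Lambda[Y]$. So
\[
H_*(\widehat C)=HF^-(X,\s;\eta)\otimes_{\Lambda[Y]}\Lambda\langle Y\rangle .
\]
If all roots of $f\in\Lambda[Y]$ have negative valuation, then $f$ is a unit in $\Lambda\langle Y\rangle$. If all roots are zero or have positive valuation, then $\Lambda\langle Y\rangle/(f)=\Lambda[Y]/(f)$ by Weierstrass division.

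Apply this to the two summands in Lemma \ref{lem:structure}. The summand $HF^+$ always survives. The summand $HF^\infty$ is zero unless $\eta=\kappa\,c_1(\s)/2$, and then the eigenvalues of $Y$ on it have valuation $\kappa-u$. Note that $\kappa\ne0$, since $\eta([S])>0$. If $\kappa<0$, the summand is killed. If $\kappa>0$, then Lemma \ref{lem:area} and the choice of $D$ give
\[
\kappa=\frac{\eta([S])}{\langle c_1(\s),[S]\rangle/2}>\frac{Du}{D}=u,
\]
and the summand survives. In every case $H_*(\widehat C)\cong HF(X,\s;\eta)$. Together with Lemma \ref{lem:area}, this proves Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

Let $\Sigma_2$ be the closed oriented surface of genus two. Start with $(\Sigma_2\sqcup\Sigma_2)\times[0,1]$ and attach a 1--handle joining the two components. Then attach a 2--handle along a circle parallel to, and disjoint from, the belt circle of the 1--handle. The resulting cobordism $W$ is the connected sum of two copies of $\Sigma_2\times[0,1]$. Gluing its ends by the identity gives
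\[
X=X_1\#X_2,\qquad X_1=X_2=\Sigma_2\times S^1,
\]
with a Morse function $\phi$ that has one critical point of each index 1 and 2. The middle level $S$ has genus four. No flow line inside $W$ joins the critical points, and this remains true when the metric is perturbed to make the flow generic.

By Ni's theorem quoted in Section 2.3, there are spin$^c$ structures $\s_i$ on $X_i$ with $\langle c_1(\s_i),[\Sigma_2]\rangle=-2$ whose groups $HF^+$ are nonzero for injective twisting. Let $\s=\s_1\#\s_2$. Then $\langle c_1(\s),[S]\rangle=-4=\chi(S)+2$. By \eqref{eq:c1} a configuration in $\cC(\s)$ has degree one. But every configuration contains a connecting line, and every connecting line has degree at least two. So $\cC(\s)$ is empty.

On the other hand, $HF^+$ vanishes if and only if $\widehat{HF}$ does, by the exact sequence relating them. The complex $\widehat{CF}$ of a connected sum is the tensor product of those of the summands \cite[\S6]{OS2}, and the same identification of domains applies with twisted coefficients. Hence $\widehat{HF}(X,\s;\eta)\ne0$ for injective $\eta$. The totally twisted complex $\widehat{CF}$ is free of finite rank over $\F[H_2(X;\Z)]$, so the dimension of its homology over the fraction field can only increase under specialization. Thus $\widehat{HF}(X,\s;\eta)$ and $HF^+(X,\s;\eta)$ are nonzero for every $\eta$. \qed

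\section{Proof of Lemma \ref{lem:flux}}\label{sec:flux}

Recall the assertion: \emph{if the flow preserves a volume form, the Poincar\'e dual of the flux lies in the interior of the convex cone spanned by the classes of finitely many based chains.}

Put $\omega=\iota_{\nabla\phi}\mathrm{vol}$. An interior point of the cone spanned by all based chains is interior to the cone spanned by finitely many. By the separation theorem for convex sets, it therefore suffices to prove the following. If $\xi$ is a closed 1--form that has nonnegative integral over every based chain, and $\int_X\xi\wedge\omega\le0$, then $\xi$ is exact.

We may assume that $\xi$ vanishes near the critical points. The integral $c(z)$ of $\xi$ over the segment starting at $z\in\Sigma$ is then bounded. The form $\omega$ restricts to an area form on $\Sigma$ that $F$ preserves, and
\[
\int_\Sigma c\,\omega=\int_X\xi\wedge\omega\le0 .
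\]

Let $h(z)$ be the infimum of the integrals of $\xi$ over chains that begin with the segment from $z_0$ and end at $z$. For almost every $z$, the forward and backward orbits are defined for all time and both return to $\Omega$. By Lemma \ref{lem:reach}, some chain then ends at $z$, and all such chains can be completed to based chains by one fixed continuation. So $h$ is finite almost everywhere. It is upper semicontinuous on $\Omega$, and in the zones it satisfies $h=(h+c)\circ F^{-1}$. Hence it is measurable.

Appending a segment to a chain shows that
\[
g=c+h-h\circ F\ge0 .
\]
The Birkhoff averages of $g$ and $c$ over $n$ steps differ by $(h-h\circ F^n)/n$. By Poincar\'e recurrence, this tends to zero along a subsequence at almost every point. The ergodic theorem gives $\int g\,\omega=\int c\,\omega\le0$, and so $g=0$ almost everywhere.

Thus for almost every $z\in\Omega$, the infimum $h(z)$ is approached by chains whose last piece is a segment. Appending a jump gives
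\[
h(z')\le h(z)+\int_z^{z'}\xi
\]
for all $z'$ in a small disc about $z$. Exchanging $z$ and $z'$, we see that $h$ agrees almost everywhere on $\Omega$ with a smooth primitive of $\xi$. The complement of $\Omega$ in $\Sigma$ lies in disjoint discs, each meeting $\Omega$ in a connected set. So this primitive extends to a primitive $\tilde h$ of $\xi|_\Sigma$.

The function $c+\tilde h-\tilde h\circ F$ is locally constant on the domain of $F$, because $\xi$ is closed. It vanishes on $\Omega\cap F^{-1}(\Omega)$. By our choice of zones this set meets every component of the domain, so the function is identically zero.

Now extend $\tilde h$ over $W$ by integrating $\xi$ along flow lines, either forwards from the bottom or backwards from the top. The two extensions agree where both are defined. They give a primitive of $\xi$ on all of $X$ except the critical points and the connecting lines contained in $W$. Every loop in $X$ can be moved off this one-dimensional set. Hence $\xi$ is exact. \qed

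\end{document}
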